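\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Res}{Res}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The $\partial\bar\partial$-lemma for logarithmic forms]
{Descent of test forms and the $\partial\bar\partial$-lemma for logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58A14; Secondary 32A27, 32J27, 18G40}
\keywords{Hodge theory; Logarithmic forms, Residues, Serre duality, Spectral sequences}

\begin{abstract}
We give a short proof of the $\partial\bar\partial$-lemma of Liu, Rao and Wan for forms with logarithmic poles along a simple normal crossing divisor on a compact K\"ahler manifold. It uses Stokes' formula, Serre duality and the classical $\partial\bar\partial$-lemma for smooth forms, and needs no Hodge theory of currents. One induction, carried out on smooth test forms, yields both this lemma and its companion for forms vanishing along the divisor, in all bidegrees.
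\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

P. Deligne \cite{Del} proved, as part of mixed Hodge theory, that global holomorphic logarithmic forms are closed and that the logarithmic Hodge to de Rham spectral sequence degenerates at $E_1$. H. Esnault and E. Viehweg \cite{EV} made this degeneration the basis of their treatment of vanishing theorems. J. Noguchi \cite{Nog} found an analytic proof of the closedness, and K. Liu, S. Rao and X. Wan \cite{LRW} developed his method into a $\p\pb$-lemma for logarithmic forms. From it they derived the degeneration, an injectivity theorem and unobstructedness results for logarithmic deformations. The purpose of this note is to simplify the proof of their lemma.

Let $X$ be a compact K\"ahler manifold of dimension $n$ with a simple normal crossing divisor $D=\sum_{i=1}^rD_i$. Derivatives of logarithmic forms are always computed on $X-D$, and a form is zero if an entry of its bidegree is negative. The main theorem of \cite{LRW} is the following.

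\begin{thm}[=Theorem \ref{first}; {\cite[Theorem 0.1]{LRW}}]\label{A}
If $\alpha\in A^{0,q}(X,\Omega^p_X(\log D))$ satisfies $\pb\p\alpha=0$, then
$$\p\alpha=\pb x\quad\text{for some }x\in A^{0,q-1}(X,\Omega^{p+1}_X(\log D)).$$
\end{thm}

The same argument gives their second main theorem, which they state in terms of the isomorphic bundles $K_X\otimes T^{n-p}_X(-\log D)$.

\begin{thm}[=Theorem \ref{second}; {\cite[Theorem 0.2]{LRW}}]\label{B}
If $\beta\in A^{0,q}(X,\Omega^p_X(\log D)(-D))$ satisfies $\pb\p\beta=0$, then
$$\p\beta=\pb y\quad\text{for some }y\in A^{0,q-1}(X,\Omega^{p+1}_X(\log D)(-D)).$$
\end{thm}

The proof in \cite{LRW} regards $\p\alpha$ and its iterated residues as currents and applies the de Rham--Kodaira decomposition to each of them. Every step leaves a remainder, which is carried back to $X$ by commuting $\pb$ through a chain of restrictions, adjoints and Green operators. Twisted versions, which we do not treat, were later studied by Wan \cite{Wan} for a smooth divisor and by J. Cao and M. P\u aun \cite{CP}. The approach of \cite{CP} and of Cao's recent survey \cite{Cao} also rests on a Hodge decomposition for currents, followed by a regularity lemma which leads back to logarithmic forms.

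Here we never decompose a singular form. By Serre duality, Theorems \ref{A} and \ref{B} both follow from one symmetric statement: if $\alpha$ is logarithmic and $\beta$ is a smooth form whose pull-back to each $D_i$ is zero, then
\begin{equation}\label{orth}
\p\pb\alpha=0,\quad \p\pb\beta=0\qquad\Longrightarrow\qquad\int_X\p\alpha\wedge\beta=0.
\end{equation}
To prove it, write $\p\beta=\p\pb\gamma$ by the classical $\p\pb$-lemma. Stokes' formula turns the integral into a sum of integrals of the same shape over the $D_i$, with $\beta$ replaced by the \v Cech coboundary $\delta\gamma=(\gamma|_{D_i})_i$. The point is that $\delta\gamma$ inherits the two hypotheses on $\beta$: it is killed by $\p\pb$ and by $\delta$. So the step can be repeated, with no remainder, until there are no intersections of the $D_i$ left.

Several ingredients come from earlier work. Passing to deeper intersections by iterated residues, and exploiting their antisymmetry, is the idea of \cite{Nog} and \cite[Lemma 2.3]{LRW}. Testing exactness against forms which vanish along $D$ is the idea of \cite[Proposition 2.4]{LRW}. The \v Cech complex of the intersections is standard in mixed Hodge theory; see A. Fujiki \cite{Fuj} for the corresponding duality. Our contribution is the induction hypothesis of Lemma \ref{key}. It removes the Hodge theory of currents, the chains of operators and the remainder terms, as well as the separate argument for Theorem \ref{B}.

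Section \ref{s1} fixes the notation, proves Stokes' formula for logarithmic forms and states the two classical theorems that we quote. Section \ref{s2} contains the proof of Theorems \ref{A} and \ref{B}. Section \ref{s3} recalls how Deligne's results follow from them.

\section{Logarithmic forms and residues}\label{s1}

The material of this section is standard. We allow $X$ and the smooth hypersurfaces $D_i$ to be disconnected or empty, so that everything applies to the intersections of the $D_i$ as well. Restriction of a form to a submanifold means pull-back.

Choose local coordinates in which the $D_i$ meeting the chart are the hyperplanes $z^1=0,\dots,z^m=0$, and put
$$\xi^j=dz^j/z^j\quad(j\le m),\qquad \xi^j=dz^j\quad(j>m).$$
The elements of
$$\cL^{p,q}:=A^{0,q}(X,\Omega^p_X(\log D))$$
are called \emph{logarithmic $(p,q)$-forms}. They are the forms on $X-D$ which are locally sums of terms $f\,d\bar z^L\wedge\xi^K$, with $|K|=p$, $|L|=q$ and $f$ smooth across $D$. Logarithmic forms make up an algebra which contains the smooth forms and is stable under $\p$ and $\pb$. They are integrable, because $|z^1\cdots z^m|^{-1}$ is locally integrable.

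The elements of
$$\cN^{p,q}:=A^{0,q}(X,\Omega^p_X(\log D)(-D))$$
are locally the forms $s\eta$, where $s=z^1\cdots z^m$ and $\eta$ is logarithmic. These too are stable under $\p$ and $\pb$, since $ds/s$ is logarithmic. Each $s\xi^K$ is holomorphic and contains $z^j$ or $dz^j$ for every $j\le m$. Hence
\begin{equation}\label{null}
\text{every }\beta\in\cN^{p,q}\text{ is smooth on $X$, and }\beta|_{D_i}=0\text{ for all }i.
\end{equation}
For $|K|+|K'|=n$, the product $\xi^K\wedge s\xi^{K'}$ is $\pm dz^1\wedge\dots\wedge dz^n$ if $K$ and $K'$ are complementary, and zero otherwise. So the wedge product is a perfect pairing of holomorphic vector bundles
\begin{equation}\label{pair}
\Omega^p_X(\log D)\otimes\Omega^{n-p}_X(\log D)(-D)\longrightarrow K_X.
\end{equation}

Suppose that $D_i=\{z^j=0\}$ in the chart. Write a logarithmic form as $\eta=\xi^j\wedge\eta'+\eta''$, where $\eta'$ and $\eta''$ do not contain $\xi^j$. Its \emph{Poincar\'e residue} $\Res_i\eta=\eta'|_{D_i}$ does not depend on the coordinates, and is a logarithmic form on $D_i$ for the divisor $\sum_{l\ne i}D_l\cap D_i$. The operator $\Res_i$ has bidegree $(-1,0)$. From the definition, $d\xi^j=0$ and $dz^j=z^j\xi^j$, one reads off that
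\begin{equation}\label{rules}
\begin{gathered}
\Res_i\text{ anticommutes with }\p,\ \pb\text{ and }\Res_l\ (l\neq i),\\
\Res_i(\eta\wedge\gamma)=\Res_i\eta\wedge\gamma|_{D_i}\quad\text{for smooth }\gamma.
\end{gathered}
\end{equation}

\begin{lemma}[Stokes' formula]\label{stokes}
For a logarithmic form $\eta$ of total degree $2n-1$,
$$\int_Xd\eta=-2\pi\sqrt{-1}\sum_{i=1}^r\int_{D_i}\Res_i\eta.$$
\end{lemma}

\begin{proof}
By linearity and a partition of unity, we may assume that $\eta=f\,\theta\wedge\Theta$, where $f$ is smooth with compact support in a chart and, for some $j$,
$$\theta\in\{\xi^j,d\bar z^j\},\qquad\Theta=\bigwedge_{l\ne j}(\xi^l\wedge d\bar z^l).$$
There is no residue along $z^l=0$ for $l\ne j$, as $\Theta$ contains $d\bar z^l$. Moreover $d\eta=d_j(f\theta)\wedge\Theta$, where $d_j$ is the exterior derivative of the $z^j$-plane. By Fubini's theorem we may integrate over this plane first. If $\theta$ has no pole, that integral is zero and $\eta$ has no residue. If $\theta=dz^j/z^j$, that integral equals
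$$-\lim_{\epsilon\to0}\int_{|z^j|=\epsilon}f\,\frac{dz^j}{z^j}=-2\pi\sqrt{-1}\,f|_{z^j=0},$$
while the residue of $\eta$ along $z^j=0$ is $f|_{z^j=0}\,\Theta$.
\end{proof}

If $\eta$ has bidegree $(n-1,n)$, then $d\eta=\p\eta$, and the residues vanish because $\dim D_i<n$. Taking $\eta=\alpha\wedge\beta$ with $\alpha\in\cL^{p,q}$ and $\beta$ smooth of bidegree $(n-p-1,n-q)$, we get
\begin{equation}\label{parts}
\int_X\p\alpha\wedge\beta=(-1)^{p+q+1}\int_X\alpha\wedge\p\beta.
\end{equation}

For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,r\}$, put
$$D_I=D_{i_1}\cap\dots\cap D_{i_k},\qquad\Res_I=\Res_{i_1}\circ\dots\circ\Res_{i_k},$$
with $D_\emptyset=X$ and $\Res_\emptyset=\mathrm{id}$. Each nonempty $D_I$ is a compact K\"ahler manifold of dimension $n-k$, on which the $D_j$ with $j\notin I$ cut out a simple normal crossing divisor. Thus Lemma \ref{stokes} and \eqref{parts} hold on $D_I$. For $J=\{j_0<\dots<j_k\}$, the rules \eqref{rules} give
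\begin{equation}\label{sign}
\Res_{j_\nu}\circ\Res_{J-\{j_\nu\}}=(-1)^\nu\Res_J.
\end{equation}
Let $C^k$ be the space of families $\gamma=(\gamma_I)_{|I|=k}$, where $\gamma_I$ is a \emph{smooth} form on $D_I$. The \v Cech coboundary
$$\delta:C^k\to C^{k+1},\qquad(\delta\gamma)_J=\sum_{\nu=0}^k(-1)^\nu\gamma_{J-\{j_\nu\}}\big|_{D_J},$$
satisfies $\delta^2=0$ and commutes with $\p$ and $\pb$. An element of $C^0$ is a smooth form $\gamma$ on $X$, and then $\delta\gamma=(\gamma|_{D_i})_i$.

We quote two classical theorems. Both concern smooth forms on compact manifolds, and neither involves a divisor.

\begin{thm}[$\p\pb$-lemma, {\cite[Proposition 6.17]{V}}]\label{ddbar}
Let $\beta$ be a smooth $(a,b)$-form on a compact K\"ahler manifold with $\p\pb\beta=0$. Then the $d$-closed and $\p$-exact form $\p\beta$ equals $\p\pb\gamma$ for a smooth $(a,b-1)$-form $\gamma$.
\end{thm}

\begin{thm}[Serre duality, \cite{Ser}]\label{serre}
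Let $E$ be a holomorphic vector bundle on a compact complex manifold $X$ of dimension $n$. A $\pb$-closed form $u\in A^{0,q}(X,E)$ lies in $\pb A^{0,q-1}(X,E)$ if and only if $\int_Xu\wedge v=0$ for every $\pb$-closed $v\in A^{0,n-q}(X,E^*\otimes K_X)$.
\end{thm}

\section{Solving the two $\bar\partial$-equations by descent}\label{s2}

We first prove the key lemma, whose case $k=0$ is \eqref{orth}.

\begin{lemma}\label{key}
Let $\alpha\in\cL^{p,q}$ satisfy $\pb\p\alpha=0$, and let $k\geq0$. If $\beta\in C^k$ has bidegree $(n-p-1,n-q-k)$ and satisfies
$$\p\pb\beta=0,\qquad\delta\beta=0,$$
then
$$P_k(\beta):=\sum_{|I|=k}\int_{D_I}\Res_I(\p\alpha)\wedge\beta_I=0.$$
\end{lemma}

\begin{proof}
We use descending induction on $k$. For $k>r$ the sum is empty.

Let $k\le r$. Theorem \ref{ddbar}, applied on each $D_I$, gives $\gamma\in C^k$ of bidegree $(n-p-1,n-q-k-1)$ with $\p\beta=\p\pb\gamma$. Then
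$$\p\pb(\delta\gamma)=\p(\delta\beta)=0,\qquad\delta(\delta\gamma)=0,$$
so $P_{k+1}(\delta\gamma)=0$ by the induction hypothesis.

By \eqref{rules}, the logarithmic form $\varphi_I=\Res_I(\p\alpha)=(-1)^k\p\Res_I\alpha$ is $\p$-exact and $d$-closed. Therefore
\begin{align*}
\int_{D_I}\varphi_I\wedge\beta_I
&=\int_{D_I}\varphi_I\wedge\pb\gamma_I\\
&=(-1)^{p+q+k+1}\int_{D_I}d(\varphi_I\wedge\gamma_I)\\
&=(-1)^{p+q+k}\,2\pi\sqrt{-1}\sum_{j\notin I}\int_{D_{I\cup\{j\}}}(\Res_j\varphi_I)\wedge\gamma_I.
\end{align*}
The first equality follows from \eqref{parts}, since $\beta_I-\pb\gamma_I$ is $\p$-closed. The second holds because $d\varphi_I=0$ and because $\varphi_I\wedge\p\gamma_I$ has holomorphic degree $n-k+1>\dim D_I$. The third is Lemma \ref{stokes} together with \eqref{rules}. Summing over $I$ and using \eqref{sign}, we obtain
\[P_k(\beta)=(-1)^{p+q+k}\,2\pi\sqrt{-1}\,P_{k+1}(\delta\gamma)=0.\qedhere\]
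\end{proof}

The two main theorems follow by reading the pairing \eqref{pair} in its two directions. Both are trivial for $p=n$, so in the proofs we take $p<n$.

\begin{thm}\label{first}
If $\alpha\in\cL^{p,q}$ and $\pb\p\alpha=0$, then $\p\alpha\in\pb\cL^{p+1,q-1}$.
\end{thm}

\begin{proof}
Let $\beta\in\cN^{n-p-1,n-q}$ be $\pb$-closed. By \eqref{null}, $\beta\in C^0$ and $\delta\beta=0$, so Lemma \ref{key} gives $\int_X\p\alpha\wedge\beta=0$. By \eqref{pair}, Theorem \ref{serre} applies to $u=\p\alpha$ and $E=\Omega^{p+1}_X(\log D)$.
\end{proof}

\begin{thm}\label{second}
If $\beta\in\cN^{p,q}$ and $\pb\p\beta=0$, then $\p\beta\in\pb\cN^{p+1,q-1}$.
\end{thm}

\begin{proof}
Let $\alpha\in\cL^{n-p-1,n-q}$ be $\pb$-closed. By \eqref{parts}, \eqref{null} and Lemma \ref{key}, we have $\int_X\p\beta\wedge\alpha=\pm\int_X\p\alpha\wedge\beta=0$. By \eqref{pair}, Theorem \ref{serre} applies to $u=\p\beta$ and $E=\Omega^{p+1}_X(\log D)(-D)$.
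\end{proof}

\begin{rem}
The K\"ahler condition entered only through Theorem \ref{ddbar}. Hence Theorems \ref{first} and \ref{second} hold on any compact complex manifold $X$ such that all the $D_I$, including $D_\emptyset=X$, satisfy the $\p\pb$-lemma. For manifolds in Fujiki's class $\mathcal C$, compare R. Zhang \cite{Zh}, who deduces a twisted logarithmic $\p\pb$-lemma from the K\"ahler case by a modification and Serre duality.
\end{rem}

\begin{rem}
The applications to deformations in \cite[Section 4]{LRW} use an explicit solution. It comes for free once existence is known: for any Hermitian metric on $E$, a $\pb$-exact form $u\in A^{0,q}(X,E)$ satisfies $u=\pb(\pb^*_E\mathbb G_Eu)$, where $\mathbb G_E$ is the Green operator on smooth $E$-valued forms.
\end{rem}

\section{Applications to closedness and degeneration}\label{s3}

No result of mixed Hodge theory was used above, so we obtain short proofs of Deligne's two theorems. The deductions are those of \cite[Section 3]{LRW}, where the further applications can be found.

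\begin{cor}
If $\alpha\in A^{0,0}(X,\Omega^p_X(\log D))$ and $\pb\p\alpha=0$, then $\p\alpha=0$. In particular, every holomorphic section of $\Omega^p_X(\log D)$ is $d$-closed.
\end{cor}

\begin{proof}
This is the case $q=0$ of Theorem \ref{first}.
\end{proof}

\begin{cor}
The Hodge to de Rham spectral sequences of the complexes $\Omega^\bullet_X(\log D)$ and $\Omega^\bullet_X(\log D)(-D)$ degenerate at $E_1$.
\end{cor}

\begin{proof}
By Dolbeault's theorem, these are the spectral sequences of the double complexes $\cL^{\bullet,\bullet}$ and $\cN^{\bullet,\bullet}$. For $t\ge1$, a class in $E_t^{p,q}$ is given by forms $a_0,\dots,a_{t-1}$, with $a_i$ of bidegree $(p+i,q-i)$, such that
$$\pb a_0=0,\qquad\pb a_i=-\p a_{i-1}\quad(1\le i\le t-1).$$
Its image under $d_t$ is the class of $\p a_{t-1}$. The displayed equations give $\pb\p a_{t-1}=0$, so $\p a_{t-1}$ is $\pb$-exact by Theorem \ref{first} or Theorem \ref{second}. Thus $d_t=0$.
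\end{proof}

\end{document}
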